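\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[A short proof of a triangle comparison theorem]
{A Short Proof of the Hebda--Ikeda Triangle Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hebda and Ikeda characterized the pointed Riemannian manifolds in which every
geodesic triangle with a vertex at the base point has an Alexandrov triangle in
a given surface of revolution. We give a short proof of their theorem, including
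the comparison of base angles and the convexity from all three vertices. The
comparison geodesic is found by a single extremal choice. Neither Jacobi fields
nor the structure theory of cut loci are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,o)$ be a complete connected pointed Riemannian manifold of dimension at
least two. Let $(\widetilde M,\tilde o)$ be a \emph{model surface}, that is, a
complete simply connected surface with rotational symmetry about $\tilde o$.
Toponogov's theorem has been extended in several ways to compare triangles
$\triangle opq$ in $M$ with triangles $\triangle\tilde o\tilde p\tilde q$ in
$\widetilde M$, and the main obstacle is always the cut locus of $\tilde p$.
Under a lower bound on radial curvature, von Mangoldt models were treated in
\cite{IMS}, sectors without pairs of cut points in \cite{KT}, and arbitrary
models, with a further hypothesis on $M$, in \cite{ISU}. Hebda and Ikeda
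replaced the curvature bound by \emph{weaker radial attraction} in \cite{HI1}.
In \cite{HI2} they showed that this condition, together with the absence of
\emph{bad encounters} with the cut locus, is exactly what the comparison
requires. The purpose of this paper is to give a simpler proof of that result.

The two conditions are recalled in Sections 3 and 4. The rest of the statement
needs the following terminology. Geodesics have unit speed, and the triangles
we consider have distinct vertices and minimizing sides.

\begin{definition}
The sides of $\triangle opq$ are written $\tau$ (from $o$ to $p$), $\gamma$
(from $o$ to $q$) and $\sigma$ (from $p$ to $q$), with tildes in
$\widetilde M$. A triangle $\triangle\tilde o\tilde p\tilde q$ is an
\emph{Alexandrov triangle} for $\triangle opq$ when
\begin{enumerate}
\item[(1)] corresponding sides are equally long;
\item[(2)] $d(\tilde o,\tilde\sigma(t))\le d(o,\sigma(t))$ for
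$0\le t\le d(p,q)$;
\item[(3)] $\measuredangle\tilde p\le\measuredangle p$ and
$\measuredangle\tilde q\le\measuredangle q$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Hebda--Ikeda \cite[Theorem 1.3]{HI2}}]\label{t:main}
The following are equivalent.
\begin{enumerate}
\item[(A)] Each triangle $\triangle opq$ in $M$ has an Alexandrov triangle in
$\widetilde M$.
\item[(B)] $\widetilde M$ has weaker radial attraction than $M$, and minimizing
geodesics in $M$ have no bad encounters with the cut loci in $\widetilde M$.
\end{enumerate}
When they hold, every Alexandrov triangle for $\triangle opq$ also satisfies
\begin{enumerate}
\item[(4)] $\measuredangle\tilde o\le\measuredangle o$;
\item[(5)] $d(\tilde p,\tilde\gamma(s))\le d(p,\gamma(s))$ for
$0\le s\le d(o,q)$, and $d(\tilde q,\tilde\tau(s))\le d(q,\tau(s))$ for
$0\le s\le d(o,p)$.
\end{enumerate}
\end{theorem}

The idea is as follows. Consider all minimizing geodesics from $\tilde p$ whose
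distance from $\tilde o$ agrees, at some time, with the distance of $\sigma$
from $o$. Take the one that starts most directly toward $\tilde o$, and take its
last time of agreement. If this is not the final time, then weaker radial
attraction produces a later time, or the absence of bad encounters produces a
lower geodesic. Either is a contradiction, so the chosen geodesic is the side
$\tilde\sigma$ we are looking for.

\begin{remark}
(i) The proof in \cite{HI2}, the only earlier one known to us, slides a family
of barriers, each assembled from a geodesic, an arc of the cut locus and a line
segment. It depends on the tree structure of the cut locus and on the continuity
of this family, and it treats degenerate triangles case by case. For (4) and (5)
it estimates Dini derivatives using \cite[Corollary 3.4]{HI1}, and it bounds the
radius of $M$ through a Hessian comparison and a Rauch theorem. Here the
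extremal choice replaces the barriers. Degenerate triangles need no separate
comparison argument. One lemma along $\gamma$ then leads to (4), (5), the radius
bound and the existence of a triangle with the prescribed sides.

(ii) Several ingredients are not ours. The reference map and the ordering of the
geodesics from $\tilde p$ appear in \cite{ISU}. The implication
(A)$\Rightarrow$(B) is \cite[Proposition 4.13]{HI1} and
\cite[Proposition 4.3]{HI2}, and our argument for it is essentially theirs. The
opening estimate and the tangency step in Lemma \ref{l:key} come from
\cite[Lemma 2.1 and Proposition 3.6]{HI2}, and Lemma \ref{l:angle} is
\cite[Lemma 4.6]{HI1}. Deducing monotonicity of the base angle from the other
angle comparisons, and existence from monotonicity, follows
\cite[Section 5]{HI2}; see also \cite{KT}. Whatever we need of these results is
proved below. Numbers attached to \cite{HI2} refer to its arXiv version.

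(iii) The assumption $\dim M\ge2$ is tacit in \cite{HI2}. A line, compared with
a round sphere, satisfies (B) but not (A).
\end{remark}

The paper is arranged in this way. Section 2 sets up the reference map. Sections
3 and 4 define the two conditions in (B) and show that each follows from (A).
Section 5 proves the converse, together with (4) and (5).

\section{The Reference Map}

Write $L_x=d(x,\cdot)$. Besides textbook facts about geodesics, we quote only
the classical first variation formula (see \cite[Section 4.5]{BBI} or
\cite[Lemma 2.1]{HI1}). If $\eta$ is a smooth regular curve in a complete
Riemannian manifold and $\eta(s)\ne x$, then
\begin{equation}\label{e:var}
(L_x\circ\eta)'_+(s)=\min_v\,\langle\eta'(s),v\rangle,\qquad
(L_x\circ\eta)'_-(s)=\max_v\,\langle\eta'(s),v\rangle,
\end{equation}
where $v$ runs over the final velocities of the minimizing geodesics from $x$ to
$\eta(s)$.

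\subsection{Model Surfaces}
In polar coordinates about $\tilde o$ the metric of $\widetilde M$ is
$dr^2+y(r)^2d\theta^2$, where $0<r<\ell\le\infty$. If $\ell<\infty$, the
meridians meet again at a second pole $r=\ell$. Let $D_\theta(a,b)$ be the
distance from $(a,0)$ to $(b,\theta)$. It is continuous, it is $1$--Lipschitz in
$b$, and
\begin{equation}\label{e:D}
D_0(a,b)=|a-b|,\qquad D_\pi(a,b)\le\min\{a+b,\ 2\ell-a-b\}.
\end{equation}
The next lemma is well known \cite[Lemma 7.3.2]{SST}.

\begin{lemma}\label{l:mono}
For $0<a,b<\ell$, the function $\theta\mapsto D_\theta(a,b)$ is strictly
increasing on $[0,\pi]$.
\end{lemma}

\begin{proof}
Let $0\le\theta_1<\theta_2\le\pi$. The reflection that exchanges the meridians
$\theta_1$ and $\theta_2$ fixes a geodesic separating $(a,0)$ from
$(b,\theta_2)$. A minimizing geodesic between these points crosses it
transversally. Reflecting the part after the crossing gives an equally long path
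to $(b,\theta_1)$. This path has a corner, so it is not minimizing.
\end{proof}

Given $p\in M$ with $0<a=d(o,p)<\ell$, put $\tilde p=(a,0)$. The \emph{reference
maps} are $F=(L_p,L_o)$ on $M$ and $\widetilde F=(L_{\tilde p},L_{\tilde o})$ on
the closed half $\widetilde M^+=\{0\le\theta\le\pi\}$. The map $\widetilde F$ is
proper, and by Lemma \ref{l:mono} it is injective. Hence it is a homeomorphism
onto its image
\[
R=\{(t,b)\in\mathbf R^2:\ 0\le b\le\ell,\ \ |a-b|\le t\le D_\pi(a,b)\}.
\]
It carries $\inter\widetilde M^+=\{0<r<\ell,\ 0<\theta<\pi\}$ onto the open
subset of $\mathbf R^2$ where these inequalities are strict.

\subsection{Geodesics from $\tilde p$}
For $-1\le u\le1$ let $\tilde\sigma_u$ be the geodesic from $\tilde p$ with
initial velocity $u\,\partial_r+\sqrt{1-u^2}\,\partial_\theta/y(a)$. Let
$c(u)\in(0,\infty]$ be its cut time, and set
\[
g_u=L_{\tilde o}\circ\tilde\sigma_u,\qquad\text{so that}\quad
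g_u(0)=a,\quad g_u'(0)=u.
\]
The condition $t\le c(u)$ says that $d(\tilde p,\tilde\sigma_u(t))=t$, so it is
closed in $(u,t)$. Up to time $c(u)$ the geodesic $\tilde\sigma_u$ stays in
$\widetilde M^+$. Indeed, for $u=\pm1$ it runs along the boundary, and otherwise
it meets its mirror image on reaching the boundary. Every minimizing geodesic
from $\tilde p$ is, up to reflection, an initial arc of some $\tilde\sigma_u$.
Therefore $R$ is the set of points $(t,g_u(t))$ with $0\le t\le c(u)$.

\begin{lemma}\label{l:order}
If $u<v$ and $0<t\le\min\{c(u),c(v)\}$, then $g_u(t)\le g_v(t)$. The inequality
is strict unless $t=c(u)=c(v)$.
\end{lemma}

\begin{proof}
We have $g_u<g_v$ for small positive times. If $g_u(t)=g_v(t)$, then
$\tilde\sigma_u(t)=\tilde\sigma_v(t)$ because $\widetilde F$ is injective, and
so neither geodesic minimizes beyond $t$. The claim follows by continuity.
\end{proof}

\begin{definition}
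Let $\sigma:[0,T]\to M$ be a minimizing geodesic from $p$, and put
$f=L_o\circ\sigma$. A pair $(u,t)$ is a \emph{contact} of $\sigma$ if
\[
0<t\le\min\{T,c(u)\}\qquad\text{and}\qquad g_u(t)=f(t).
\]
\end{definition}

Thus a time $t>0$ occurs in a contact exactly when $F(\sigma(t))\in R$. After an
isometry of $\widetilde M$, a triangle satisfying (1) and (2) for
$\triangle op\sigma(t)$ amounts to a contact $(u,t)$ with $g_u\le f$ on $[0,t]$.

\section{Weaker Radial Attraction}

\begin{definition}[\cite{HI1}]
For geodesics $\sigma$ in $M$ and $\tilde\sigma$ in $\widetilde M$, write
$f=L_o\circ\sigma$ and $g=L_{\tilde o}\circ\tilde\sigma$. The model has
\emph{weaker radial attraction} than $M$ if the conditions $f(0)=g(0)<\ell$ and
$f'_+(0)=g'_+(0)$ always imply $f\le g$ on some interval $[0,\epsilon)$.
\end{definition}

\begin{proposition}\label{p:nec1}
If {\rm(A)} holds, then $\widetilde M$ has weaker radial attraction than $M$.
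\end{proposition}

\begin{proof}
Take $f$ and $g$ as in the definition. If $f(0)=0$, then $f(t)=g(t)=t$ for small
$t$. Otherwise put $p=\sigma(0)$. After an isometry we may assume $g=g_w$, where
$w=f'_+(0)$. For small $t>0$ the arc $\sigma|[0,t]$ is minimizing, and (A) gives
a contact $(u,t)$ with $g_u\le f$ on $[0,t]$. Differentiating at $0$ shows
$u\le w$. So $f(t)=g_u(t)\le g_w(t)$ by Lemma \ref{l:order}.
\end{proof}

\section{Bad Encounters}

Let $C(\tilde p)$ denote the cut locus of $\tilde p$, and let
$\tilde q=\tilde\sigma_w(t_0)$, with $t_0=c(w)$, be a cut point in
$\inter\widetilde M^+$. By a \emph{cut arc} from $\tilde q$ we mean a continuous
curve $\alpha:[t_0,t_0+\delta)\to C(\tilde p)\cap\widetilde M^+$ with
$\alpha(t_0)=\tilde q$ and $d(\tilde p,\alpha(t))=t$. The arc from $\tilde q$ to
the trunk of $C(\tilde p)$, which is used in \cite{HI2}, begins with a cut arc.
The next lemma describes such arcs directly, in the way one locates a shock
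between two families of characteristics (compare \cite{Da}).

\begin{lemma}\label{l:arc}
There is a cut arc $\alpha$ from $\tilde q$, and any two agree near $t_0$. If
$t>t_0$ is close to $t_0$ and $(t,b)\in R$, then
\[
b\le L_{\tilde o}(\alpha(t))\iff
b=g_u(t)\ \text{ for some } u<w \text{ with } c(u)\ge t.
\]
\end{lemma}

\begin{proof}
Put $b_0=g_w(t_0)$. For $t>t_0$ the set $\{u:c(u)\ge t\}$ is compact and omits
$w$. Let $B_-(t)$ and $B_+(t)$ be the compact sets of values $g_u(t)$ for $u$ in
this set with $u<w$ and with $u>w$, respectively. Their union is
$\{b:(t,b)\in R\}$. By Lemma \ref{l:order}, no element of $B_-(t)$ exceeds an
element of $B_+(t)$, and
\begin{equation}\label{e:sign}
g_u(t_0)-b_0\ \text{ has the sign of }\ u-w\quad\text{whenever } c(u)\ge t.
\end{equation}
For $t$ close to $t_0$ the two sets cover the interval $|b-b_0|\le t-t_0$, since
$(t_0,b_0)$ is interior to $R$. By \eqref{e:sign}, and because $g_u$ is
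$1$--Lipschitz, the lower end of this interval is not in $B_+(t)$ and the upper
end is not in $B_-(t)$. By connectedness the interval contains a common point
\[
\beta(t)=\max B_-(t)=\min B_+(t).
\]
As $\beta(t)$ is the only common point, the bounded function $\beta$ has closed
graph. So it is continuous, and it tends to $b_0$ as $t\to t_0$. Two minimizing
geodesics from $\tilde p$ end at $\widetilde F^{-1}(t,\beta(t))$, so these
points, together with $\tilde q$, form a cut arc.

Now let $\alpha$ be any cut arc from $\tilde q$. If $c(u)\ge t$, then
$g_u-L_{\tilde o}\circ\alpha$ has no zero in $[t_0,t)$, because $\tilde\sigma_u$
meets no cut point there. By \eqref{e:sign},
$\max B_-(t)\le L_{\tilde o}(\alpha(t))\le\min B_+(t)$. Hence
$L_{\tilde o}(\alpha(t))=\beta(t)$, which gives the remaining assertions.
\end{proof}

\begin{definition}[\cite{HI2}]
Let $\sigma:[0,T]\to M$ be a minimizing geodesic from $p$, where
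$0<d(o,p)<\ell$. It has an \emph{encounter} at $t_0\in(0,T)$ if
$F(\sigma(t_0))=\widetilde F(\tilde q)$ for some
$\tilde q\in C(\tilde p)\cap\inter\widetilde M^+$. Let $\alpha$ be the cut arc
from $\tilde q$. The encounter is \emph{bad} if
$L_o(\sigma(t))>L_{\tilde o}(\alpha(t))$ for some $t>t_0$ in every neighborhood
of $t_0$.
\end{definition}

At an encounter $F(\sigma(t_0))$ is interior to $R$, so Lemma \ref{l:arc}
applies with $b=L_o(\sigma(t))$ and gives the following.

\begin{corollary}\label{c:bad}
An encounter at $t_0$, with $\tilde q=\tilde\sigma_w(t_0)$ and $t_0=c(w)$, is not
bad if and only if every $t>t_0$ close to $t_0$ occurs in a contact $(u,t)$ with
$u<w$.
\end{corollary}

\begin{proposition}\label{p:nec2}
If {\rm(A)} holds, then there are no bad encounters.
\end{proposition}

\begin{proof}
Consider an encounter as in Corollary \ref{c:bad}. For $t>t_0$ close to $t_0$,
(A) gives a contact $(u,t)$ with $g_u(t_0)\le L_o(\sigma(t_0))=g_w(t_0)$. Then
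$u<w$ by \eqref{e:sign}.
\end{proof}

Propositions \ref{p:nec1} and \ref{p:nec2} show that (A) implies (B).

\section{Triangle Comparison}

From now on we assume (B). For points $p,q\in M$ we write $a=d(o,p)$,
$b=d(o,q)$ and $T=d(p,q)$. The pair $(p,q)$ is called \emph{short} if
\[
0<a,b<\ell\qquad\text{and}\qquad 0<T<D_\pi(a,b).
\]
We first prove (1) and (2) for short pairs. It will turn out that these pairs
are dense.

\begin{lemma}\label{l:key}
Let $\sigma:[0,T]\to M$ be a minimizing geodesic joining a short pair, and put
$f=L_o\circ\sigma$. Then there is a contact $(w,T)$ with $g_w\le f$ on $[0,T]$.
\end{lemma}

\begin{proof}
Since $f$ is $1$--Lipschitz, $a+b-T\le2f(t)\le a+b+T$, and so $0<f(t)<\ell$ by
\eqref{e:D}. Moreover
\[
|a-f(t)|\le t<D_\pi(a,b)-(T-t)\le D_\pi(a,f(t)).
\]
Thus $F(\sigma(t))$ is the image of a point of $\widetilde M^+$ with $0<r<\ell$
and $\theta<\pi$. In particular, each $t\in(0,T]$ occurs in a contact.

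Let $K$ consist of all contacts together with the pair $(f'_+(0),0)$. This set
is compact. Indeed, if contacts $(u_k,t_k)$ converge to $(u,t)$, then either
$t>0$ and $(u,t)$ is a contact, or $t=0$ and
\[
u=\lim\frac{g_{u_k}(t_k)-a}{t_k}=\lim\frac{f(t_k)-a}{t_k}=f'_+(0).
\]
\emph{Choose $(w,t_0)\in K$ with $w$ as small as possible, and then with $t_0$ as
large as possible.} Every $t\in(0,T]$ occurs in a contact $(u,t)$ with $u\ge w$,
so Lemma \ref{l:order} gives
\begin{equation}\label{e:below}
g_w\le f\quad\text{on }[0,\min\{T,c(w)\}].
\end{equation}
It remains to rule out $t_0<T$.

Suppose $t_0<T$ and $t_0<c(w)$. Then $f'_+(t_0)=g_w'(t_0)$. For $t_0=0$ this
holds by the definition of $K$. For $t_0>0$, the function $f-g_w$ has a local
minimum at $t_0$, so $f'_-(t_0)\le g_w'(t_0)\le f'_+(t_0)$, while
$f'_+(t_0)\le f'_-(t_0)$ by \eqref{e:var}. Weaker radial attraction now gives
$f\le g_w$ just after $t_0$. With \eqref{e:below}, this yields contacts $(w,t)$
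with $t>t_0$, contrary to the choice of $t_0$.

Suppose $t_0<T$ and $t_0=c(w)$. The cut point $\tilde\sigma_w(t_0)$ has
$0<r<\ell$ and $\theta<\pi$. It also has $\theta>0$, because the whole meridian
through $\tilde p$ is minimizing. Thus $\sigma$ has an encounter at $t_0$. As it
is not bad, Corollary \ref{c:bad} yields a contact $(u,t)$ with $u<w$, contrary
to the choice of $w$.
\end{proof}

\begin{lemma}\label{l:angle}
Suppose $\triangle\tilde o\tilde p\tilde q$ satisfies {\rm(1)} and {\rm(2)}. If
$b<\ell$, then $\measuredangle\tilde q\le\measuredangle q$. If $a<\ell$, then
$\measuredangle\tilde p\le\measuredangle p$.
\end{lemma}

\begin{proof}
By \eqref{e:var}, and because (2) is an equality at $t=T$,
\[
\cos\measuredangle q=\langle\sigma'(T),\gamma'(b)\rangle
\le(L_o\circ\sigma)'_-(T)\le(L_{\tilde o}\circ\tilde\sigma)'_-(T)
=\cos\measuredangle\tilde q .
\]
The second assertion follows on reversing $\sigma$.
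\end{proof}

\begin{lemma}\label{l:radial}
Let $\tau:[0,a]\to M$ and $\gamma:[0,b]\to M$ be minimizing geodesics from $o$
making the angle $\measuredangle o$, with $0<a<\ell$ and $b\le\ell$. Put
$p=\tau(a)$ and $h=L_p\circ\gamma$. Let $0\le\omega<\pi$ and $0\le s_0<b$, and
suppose that either
\[
s_0=0\ \text{ and }\ \measuredangle o\le\omega,\qquad\text{or}\qquad
s_0>0\ \text{ and }\ h(s_0)\le D_\omega(a,s_0).
\]
Then $h(s)\le D_\omega(a,s)$ for $s_0\le s\le b$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ with $\omega+\epsilon(1+b)<\pi$, consider the spiral
$\eta(s)=(s,\,\omega+\epsilon(1+s))$ in $\widetilde M^+$, and put
$k=L_{\tilde p}\circ\eta$. It is enough to prove $h<k$ on $(s_0,b)$ and let
$\epsilon\to0$. This inequality holds just after $s_0$. For $s_0>0$ that follows
from Lemma \ref{l:mono}. For $s_0=0$ we have $h(0)=k(0)$ and, by \eqref{e:var},
\[
h'_+(0)\le-\cos\measuredangle o<-\cos(\omega+\epsilon)=k'_+(0).
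\]

Suppose there is a first $s\in(s_0,b)$ with $h(s)=k(s)$. Then
$h'_-(s)\ge k'_-(s)$. The point $q=\gamma(s)$ satisfies
$F(q)=\widetilde F(\eta(s))$, so $(p,q)$ is short. By \eqref{e:var} we can choose
the side $\sigma$ from $p$ to $q$ so that $h'_-(s)=\cos\measuredangle q$. Lemma
\ref{l:key} gives a side $\tilde\sigma_w$, ending at $\eta(s)$, for which (1) and
(2) hold. Let $v$ be its final velocity. Since $\eta(s)\in\inter\widetilde M^+$
we have $|w|<1$, and Clairaut's relation gives
$\langle\partial_\theta,v\rangle=y(a)\sqrt{1-w^2}>0$. Lemma \ref{l:angle} and
\eqref{e:var} now lead to the contradiction
\[
h'_-(s)=\cos\measuredangle q\le\langle\partial_r,v\rangle
<\langle\partial_r+\epsilon\,\partial_\theta,v\rangle\le k'_-(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:dense}
We have $L_o\le\ell$ on $M$, and the short pairs are dense in $M\times M$.
\end{lemma}

\begin{proof}
Suppose a minimizing geodesic $\gamma$ from $o$ has length $b>\ell$. Take a
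minimizing geodesic $\tau$ from $o$, perpendicular to $\gamma$, of small length
$a$ and with endpoint $p$. Lemma \ref{l:radial}, applied to $\gamma|[0,\ell]$,
gives $d(p,\gamma(\ell))\le D_{\pi/2}(a,\ell)=\ell-a$. Hence $\tau$, a minimizing
geodesic from $p$ to $\gamma(\ell)$, and $\gamma|[\ell,b]$ together form a
shortest path. It shares a final arc with $\gamma$, so it equals $\gamma$. This
contradicts the choice of $\tau$.

It follows that the open set $U=\{0<L_o<\ell\}$ is dense in $M$. Fix $p\in U$ and
a minimizing geodesic $\tau$ from $o$ to $p$. The complete geodesic containing
$\tau$ has measure zero. For each $q\in U$ not on it, $\triangle opq$ has
$\measuredangle o<\pi$, and Lemmas \ref{l:radial} and \ref{l:mono} give
$T\le D_{\measuredangle o}(a,b)<D_\pi(a,b)$. So $(p,q)$ is short.
\end{proof}

\begin{lemma}\label{l:exist}
Every triangle $\triangle opq$ has an Alexandrov triangle.
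\end{lemma}

\begin{proof}
For $0<\delta<T/2$, the arc $\sigma|[\delta,T-\delta]$ is the only minimizing
geodesic between its ends. By Lemma \ref{l:dense} it is therefore a limit of
minimizing geodesics joining short pairs. Letting $\delta\to0$, we see that
$\sigma$ is such a limit too. Lemma \ref{l:key} assigns to each approximating
geodesic a minimizing geodesic in $\widetilde M$, and these lie in a bounded set.
A subsequence converges to a minimizing geodesic
$\tilde\sigma:[0,T]\to\widetilde M$ with
$L_{\tilde o}\circ\tilde\sigma\le L_o\circ\sigma$, with equality at both ends.
Joining $\tilde o$ to these ends by meridians gives a triangle satisfying (1) and
(2).

Lemma \ref{l:angle} gives (3), except at a vertex that is the second pole. In
that case $\tilde\sigma$ lies on a meridian. We take this meridian as the side
from $\tilde o$ to the pole, and the angle there is then zero.
\end{proof}

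\begin{lemma}\label{l:base}
Every Alexandrov triangle satisfies {\rm(4)} and {\rm(5)}.
\end{lemma}

\begin{proof}
The roles of $p$ and $q$ can be exchanged, and $a$ and $b$ are not both equal to
$\ell$. If $a=\ell$, the first inequality in (5) is the triangle inequality
$\ell-s\le d(p,\gamma(s))$. So it suffices to prove (4) and the first inequality
in (5) when $a<\ell$.

Put $\Theta=\measuredangle\tilde o$ and $h=L_p\circ\gamma$, and note that
$d(\tilde p,\tilde\gamma(s))=D_\Theta(a,s)$. If (4) fails, let $s_0=0$ and
$\omega=\measuredangle o$. If instead $h(s_0)<D_\Theta(a,s_0)$ for some $s_0$,
then $0<s_0<b$, and since $h(s_0)\ge D_0(a,s_0)$ we can write
$h(s_0)=D_\omega(a,s_0)$ with $0\le\omega<\Theta$. In both cases $\omega<\Theta$,
and Lemma \ref{l:radial} gives
\begin{equation}\label{e:last}
h(s)\le D_\omega(a,s)\qquad\text{for }s_0\le s\le b.
\end{equation}
If $b<\ell$, this contradicts $h(b)=D_\Theta(a,b)$, by Lemma \ref{l:mono}.

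If $b=\ell$, then $T=\ell-a$. Every minimizing geodesic from $p$ to $q$ then
prolongs $\tau$, so $\sigma$ is the only one. The two sides of \eqref{e:last}
agree at $s=\ell$, and comparing their left derivatives by \eqref{e:var} gives
$\cos\measuredangle q\ge\cos\omega$. Two meridians make the same angle at both
poles, so $\measuredangle q\le\omega<\Theta=\measuredangle\tilde q$. This
contradicts (3).
\end{proof}

Lemma \ref{l:exist} shows that (B) implies (A), and Lemma \ref{l:base} gives the
last assertion of Theorem \ref{t:main}. The proof is complete.

\end{document}
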